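\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\om}{\Omega\mathcal{M}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Periodic points on unfoldings of rational polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on the unfolding of almost every polygon with prescribed rational angles and at least four sides, rectangles excepted, each periodic point lies over a vertex or is fixed by an involution. The proof needs no knowledge of the orbit closure. We also determine all periodic points of the gothic locus, of the other five quadrilateral loci and of the corona locus. For the first six loci this answers a question of Apisa and Wright.
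\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A regular point $p$ on a flat surface $(X,\omega)$ is \emph{periodic} if marking it does not increase the dimension of the $\GL_2^+(\bR)$-orbit closure. The notion was introduced for Veech surfaces in \cite{GHS}. Periodic points govern the illumination and finite blocking problems in rational billiards (\cite{LMW,AW}). Unless $X$ covers a torus they are finite in number \cite{EFW}, but the proof does not say where they are. They have been found for Veech surfaces in genus two \cite{Mo}, for strata of abelian and quadratic differentials (\cite{Ap,AW}), for regular polygons \cite{ASZ} and for Prym eigenforms \cite{Fr}. Apisa and Wright ask in the introduction of \cite{AW} for the periodic points of the exceptional orbit closures of \cite{MMW} and \cite{EMMW}. These are the gothic locus and five further loci, all generated by quadrilaterals.

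In this paper we study periodic points on unfoldings of polygons. The established approach is to determine the orbit closure first. Mirzakhani and Wright did so for infinitely many triangles \cite{MW}. Apisa and Aygun \cite{AA} recently treated the generic flat sphere with given cone angles, provided that these angles allow a Euclidean cylinder. The loci of \cite{EMMW} show that the orbit closure can be unexpectedly small. Our method bypasses this question and imposes no condition of this kind on the angles.

Some periodic points come for free. We call a point \emph{obvious} if it is fixed by an involution of $X$ that sends $\omega$ to $-\omega$. We list those on unfoldings in Proposition~\ref{prop:obvious}. The following two theorems say that there is little else.

\begin{theorem}\label{thm:main}
Let $\theta_1\pi,\dots,\theta_k\pi$ be the angles of a rational polygon with $k\ge4$ vertices that is not a rectangle, and let $m$ be the least common denominator of the $\theta_i$. On the unfolding of almost every polygon with these angles, a periodic point is obvious or lies over a vertex of angle $\pi/N$ with $N$ odd.

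If moreover $4\nmid m$ and $1<\theta_i<5/3$ for some $i$, then all periodic points are obvious.
\end{theorem}

\begin{theorem}\label{thm:loci}
Let $M$ be one of the six quadrilateral loci of \cite{EMMW}, or the corona locus of \cite{Lam}. On a surface with dense orbit in $M$ all periodic points are obvious.
\end{theorem}

We derive two consequences in Section~\ref{sec:appl}. Recall that two points of a polygon are \emph{finitely blocked} if a finite set of other points meets all billiard trajectories between them.

\begin{cor}\label{cor:block}
Fix rational angles as in Theorem~\ref{thm:main}, not all multiples of $\pi/2$ and not a permutation of $(\alpha,\alpha,\pi-\alpha,\pi-\alpha)$. In almost every polygon with these angles, two finitely blocked points are both vertices. In particular every point illuminates every point that is not a vertex.
\end{cor}

\begin{cor}\label{cor:teich}
All but finitely many of the non-arithmetic Teichm\"uller curves in the gothic locus, in the $(1,1,2,8)$-locus and in the corona locus have only obvious periodic points.
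\end{cor}

The proofs rest on a criterion (Proposition~\ref{prop:crit}): integrals of certain holomorphic forms up to a periodic point behave like absolute periods. It is a version of the torsion theorems of M\"oller \cite{Mo} and Filip \cite{Fi}. We differentiate these integrals while the vertices move, as in Manin's work \cite{Ma} and in the evaluation of infinitesimal invariants on Schiffer variations by Collino and Pirola \cite{CP}. This pushes periodic points into the vertices. To test the vertices themselves we leave the family of unfoldings. We let two vertices nearly collide and rotate a short segment inside the orbit closure, using the `coordinate dancing' of M\"oller and Mullane \cite[Section~3.4]{MM}.

Some cases remain undecided. We do not treat the vertices of angle $\pi/N$ with $N$ odd outside the hypotheses of the second part of Theorem~\ref{thm:main}. Triangles admit no deformation of the vertices and are out of reach of our method, and so is the $H_3$-locus of \cite{Lam}.

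\section{Obvious periodic points}

This section recalls what we need about orbit closures and unfoldings and lists the obvious periodic points. We pass to a level cover of a stratum without comment whenever orbifold points would be in the way.

\subsection{Periodic points and orbit closures}

By \cite{EM,EMM,Fi}, orbit closures in strata, with or without marked points, are algebraic. In period coordinates they are locally finite unions of linear subspaces defined over $\bR$. There are countably many of them, and every closed invariant set is a finite union of orbit closures. An orbit closure is smooth at each point whose orbit is dense in it, since the singular locus is closed and invariant.

We write $\Sigma$ for the set of zeros of $\omega$, we write $M$ for the orbit closure of $(X,\omega)$, and $M_p$ for that of $(X,\omega,p)$. We do not count the zeros among the periodic points. In genus at least two, the triples with an obvious marked point form a closed invariant set with finite fibers over the stratum. Hence obvious points are periodic.

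\begin{lemma}\label{le:basic}
Let $p$ be a periodic point on $(X,\omega)$.
\begin{itemize}
\item[i)] The forgetful map $M_p\to M$ is a local isomorphism at $(X,\omega,p)$.
\item[ii)] If some surface with dense orbit in $M$ has only obvious periodic points, then every point of $M_p$ is obvious.
\end{itemize}
\end{lemma}

\begin{proof}
The map is dominant and linear in period coordinates, and both sides have the same dimension. This gives (i). The image is constructible, dense and invariant, so it contains every surface $(X',\omega')$ with dense orbit in $M$. A preimage $(X',\omega',p')$ has an orbit closure of dimension at least $\dim M$, which must be $M_p$. Thus $p'$ is periodic. If it is obvious, so are all points of its orbit closure.
\end{proof}

\subsection{Cyclic forms}\label{sec:cyclic}

Fix positive rational numbers $\theta_1,\dots,\theta_k$, none an integer, with sum $k-2$. We assume $k\ge 4$ and $\theta\ne(\frac12,\frac12,\frac12,\frac12)$. For a tuple $a$ of distinct points $a_i\in\bC$ the form
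\[
\omega_a=\prod_{i=1}^k(x-a_i)^{\theta_i-1}\,dx
\]
is holomorphic on a cyclic cover $X_a\to\bP^1$ of degree $m$. Let $R$ be the deck transformation with $R^*\omega_a=\zeta\omega_a$, where $\zeta=e^{2\pi i/m}$. We call the preimages of the $a_i$ \emph{vertex points}. If $\theta_i=\kappa/n$ in lowest terms, there are $m/n$ of them over $a_i$, each of cone angle $2\pi\kappa$. By our assumption some vertex point is a zero of $\omega_a$.

The multiples of the forms $\omega_a$ are the \emph{cyclic forms}. They are the holonomy covers of the flat spheres with cone angles $2\pi\theta_i$, and they make up an irreducible variety $Z_\theta$ of dimension $k-2$. Each of the countably many orbit closures contains $Z_\theta$ or meets it in a proper subvariety. Outside countably many proper subvarieties a cyclic form therefore has an orbit closure containing $Z_\theta$. We call these cyclic forms \emph{generic}. By the Schwarz--Christoffel formula, unfoldings of polygons are cyclic forms with real $a_i$. So almost every polygon with angles $\theta_i\pi$ has a generic unfolding.

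Let $H_\pm\subset H^1(X_a,\bC)$ be the eigenspace of $R^*$ for $\zeta^{\pm1}$. Write $\{\cdot\}$ for the fractional part. The holomorphic forms in $H_\pm$ are the forms $P(x)\varphi_\pm$ with a polynomial $P$ of degree less than $h_\pm$, where
\begin{equation}\label{eq:hodge}
\begin{aligned}
\varphi_+&=\prod_i(x-a_i)^{\{\theta_i\}-1}dx, &\qquad h_+&=1+\sum_i\lfloor\theta_i\rfloor,\\
\varphi_-&=\prod_i(x-a_i)^{-\{\theta_i\}}dx, & h_-&=k-2-h_+ .
\end{aligned}
\end{equation}
In particular $\dim H_\pm=k-2$.

Every vertex point is fixed by a non-trivial power of $R$. This has two consequences. First, a meromorphic form with eigenvalue $\zeta^{\pm1}$ has no residue at a vertex point. Second, $H_\pm$ is also the corresponding eigenspace in the cohomology relative to any $R$-invariant set of vertex points. Comparing dimensions, $Z_\theta$ is open in $H_+$ in period coordinates. Tangent spaces of orbit closures are defined over $\bR$, and so
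\begin{equation}\label{eq:tangent}
H_++H_-\subset TM
\end{equation}
at a generic cyclic form.

\subsection{The obvious examples}

We call $\theta$ \emph{symmetric} if it is a permutation of $(\alpha,\alpha,1-\alpha,1-\alpha)$. In this case a M\"obius involution $\sigma$ exchanges the $a_i$ in pairs of equal angle.

\begin{prop}\label{prop:obvious}
The following points on a cyclic form are obvious:
\begin{itemize}
\item[i)] the points over $a_i$, if $\theta_i=1/N$ with $N$ even,
\item[ii)] the points over the two fixed points of $\sigma$, if $\theta$ is symmetric.
\end{itemize}
\end{prop}

\begin{proof}
The points in (i) are fixed by $R^{m/2}$. In (ii) the involution $\sigma$ is an isometry of the flat sphere and a rotation by $\pi$ near each fixed point. Its lift to the holonomy cover that fixes a given preimage thus sends $\omega$ to $-\omega$.
\end{proof}

The loci of \cite{EMMW} are the closures of $\GL_2^+(\bR)\cdot Z_\theta$ for the six values of $\theta$ below. They have dimension four and rank two. The last column counts the points in (i), which we will show to be all the periodic points.
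\[
\begin{array}{c|c|c|c}
m\theta & m & \text{stratum} & \text{periodic points}\\ \hline
(1,1,1,7)&5&\om_4(6)&0\\
(1,1,1,9)&6&\om_4(2^3)&3\\
(1,1,2,8)&6&\om_4(3,3)&2\\
(1,1,2,12)&8&\om_5(2^4)&4\\
(1,2,2,11)&8&\om_6(10)&5\\
(1,2,2,15)&10&\om_6(2^5)&1
\end{array}
\]
The second row is the gothic locus.

\section{A criterion for periodicity}

We now derive a necessary condition for a point to be periodic and apply it case by case. Theorems~\ref{thm:main} and~\ref{thm:loci} are assembled at the end of the section.

\subsection{Integrals up to a periodic point}

Let $p$ be a periodic point on $(X,\omega)$. Consider an algebraic family $(X_b,\omega_b,p_b)$ in $M_p$ through $(X,\omega,p)$, over a smooth irreducible base $B$. We shrink $B$ so that it avoids the singular loci of $M$ and $M_p$.

\begin{prop}\label{prop:crit}
Let $V\subset H^1(X_b,\bC)$ be the image of a flat projector $\mathrm{pr}$ that preserves the Hodge filtration. Suppose that $V$ lifts to a local subsystem of $TM$. Then for each path $c$ from a zero to $p_b$ there is, locally on $B$, a flat linear form $\ell$ on $V$ such that
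\[
\int_c\alpha=\ell([\alpha])
\]
for all holomorphic one-forms $\alpha$ with class in $V$.
\end{prop}

\begin{proof}
Put $H=H^1(X_b,\bC)$ and $E=H^1(X_b,\Sigma\cup\{p_b\};\bC)$. By Lemma~\ref{le:basic} the local systems $TM_p$ and $TM$ are isomorphic. Hence there is a flat lift $s\colon V\to E$ of the inclusion $V\subset H$.

Both $H$ and $E$ are admissible variations of mixed Hodge structure. By the theorem of the fixed part (\cite{SZ}, \cite[Chapter~14]{PS}) the map
\[
H^0(B,\operatorname{Hom}(H,E))\longrightarrow H^0(B,\operatorname{End}H)
\]
is a morphism of mixed Hodge structures, and so it is strict for the Hodge filtration. It sends $s\circ\mathrm{pr}$ to $\mathrm{pr}$, which lies in $F^0$. Thus $\mathrm{pr}$ also has a flat preimage $s'$ in $F^0$.

Now $F^1E$ consists of the relative classes of holomorphic forms. For $\alpha$ as in the statement, $s'([\alpha])$ is the relative class of a holomorphic form with absolute class $[\alpha]$, that is, of $\alpha$ itself. We may take $\ell(v)=s'(v)(c)$.
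\end{proof}

Suppose that $p$ is a periodic point on a generic cyclic form and is not a vertex point. We choose the coordinate $x$ to be finite at $p$. The pairs $(a,q)$ with $(X_a,\omega_a,q)\in M_p$ form a variety. By Lemma~\ref{le:basic} its component through the given point is \'etale over the space of tuples $a$ there. We take $B$ to be an open subset of this component, so that $x(p)$ becomes an algebraic function of $a$. By \eqref{eq:tangent} the proposition applies to $V=H_\pm$. Let $\psi=\zeta^{\pm1}$ be the eigenvalue.

It is convenient to replace $c$ by a path $\gamma$ from $p$ to $Rp$ that avoids the vertex points. In homology relative to $\Sigma\cup\{p,Rp\}$, it differs from $Rc-c$ by a cycle relative to $\Sigma$. Integration over such a cycle is a flat linear form on $V$. Hence there is a flat linear form, again called $\ell$, such that
\[
I(\alpha):=\int_\gamma\alpha-\ell([\alpha])
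\]
vanishes on the holomorphic forms in $V$. The expression $I(\alpha)$ makes sense for all $\psi$-eigenforms with poles at vertex points only, since these have no residues. For a meromorphic $\psi$-eigenfunction $F$ with such poles, and for a derivative $\partial$ along $B$ taken at fixed $x$, we have
\begin{equation}\label{eq:I}
\begin{aligned}
I(dF)&=(\psi-1)F(p),\\
\partial\bigl(I(\alpha)\bigr)&=I(\partial\alpha)+(\psi-1)\,\frac{\alpha}{dx}(p)\;\partial\bigl(x(p)\bigr).
\end{aligned}
\end{equation}

\subsection{Five or more vertices, or a reflex angle}

We begin with the case where one of the two eigenspaces contains a pencil of holomorphic forms.

\begin{prop}\label{prop:pencil}
If $k\ge5$ or if some $\theta_i>1$, then every periodic point on a generic cyclic form is a vertex point.
\end{prop}

\begin{proof}
Suppose that $p$ is not. By \eqref{eq:hodge} one of $h_\pm$ is at least two. For this sign write $\varphi_\pm=\varphi=F\,dx$ with $F=\prod(x-a_i)^{e_i-1}$ and $0<e_i<1$. Let $t$ be the value of $x(p)$ at the given point of $B$, regarded as a constant.

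The forms $\varphi$ and $\alpha=(x-t)\varphi$ are holomorphic for all $a$, so $I(\varphi)$ and $I(\alpha)$ vanish identically. At the given point $\alpha$ vanishes at $p$. Differentiating with respect to $a_j$, equation \eqref{eq:I} gives there
\[
0=I\Bigl(\frac{\partial\alpha}{\partial a_j}\Bigr)
=(1-e_j)\,I\Bigl(\varphi+(a_j-t)\frac{\varphi}{x-a_j}\Bigr).
\]
As $t\neq a_j$, we get $I(\varphi/(x-a_j))=0$ for every $j$. But $dF=\sum_j(e_j-1)\varphi/(x-a_j)$. Hence $(\psi-1)F(p)=I(dF)=0$, although $F$ is finite and non-zero at $p$.
\end{proof}

\subsection{Convex quadrilaterals}

In the remaining case $h_+=h_-=1$ and first derivatives give no information. Instead each eigenspace imposes a differential equation of order two, and we compare these two equations.

\begin{prop}\label{prop:convex}
Let $k=4$ and $\theta_i<1$ for all $i$. If a periodic point on a generic cyclic form is not a vertex point, then $\theta$ is symmetric and the point is as in Proposition~\ref{prop:obvious}~(ii).
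\end{prop}

\begin{proof}
Place the vertices at $0,1,\lambda,\infty$ and index the angles accordingly. Then $x=x(p)$ is an algebraic function of $\lambda$. The forms $\varphi_\pm$ are $F\,dx$ with
\[
F=x^{e_0-1}(x-1)^{e_1-1}(x-\lambda)^{e_\lambda-1},
\]
for $e=\theta$ and for $e=1-\theta$. Expanding in powers of $x-\lambda$ one checks the Picard--Fuchs relation
\[
(\partial_\lambda^2+A\,\partial_\lambda+A_0)F=\partial_x\Bigl(\frac{(e_\lambda-1)\,x(x-1)}{\lambda(\lambda-1)(x-\lambda)}F\Bigr),
\]
where $A_0$ depends on $\lambda$ only and
\[
A=\frac{2-e_0-e_\lambda}{\lambda}+\frac{2-e_1-e_\lambda}{\lambda-1}.
\]
We apply this operator to the identity $I(F\,dx)=0$ and use \eqref{eq:I}. With sums over $i\in\{0,1,\lambda\}$ this yields
\begin{equation}\label{eq:ode}
x''+\sum_i\frac{e_i-1}{x-i}\,x'^2+\Bigl(\frac{2(1-e_\lambda)}{x-\lambda}+A\Bigr)x'
+\frac{(e_\lambda-1)\,x(x-1)}{\lambda(\lambda-1)(x-\lambda)}=0 .
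\end{equation}
Put $\ep_i=\theta_i-\frac12$. Equation \eqref{eq:ode} is affine linear in $e$ and holds for $e=\frac12\pm\ep$. Therefore it holds for $e=(\frac12,\frac12,\frac12,\frac12)$, and moreover
\begin{equation}\label{eq:first}
\sum_i\frac{\ep_i\,x'^2}{x-i}
-\Bigl(\frac{2\ep_\lambda}{x-\lambda}+\frac{\ep_0+\ep_\lambda}{\lambda}+\frac{\ep_1+\ep_\lambda}{\lambda-1}\Bigr)x'
+\frac{\ep_\lambda\,x(x-1)}{\lambda(\lambda-1)(x-\lambda)}=0 .
\end{equation}

For $e_i=\frac12$, equation \eqref{eq:ode} is Picard's case of the sixth Painlev\'e equation, see \cite{Maz}. Let $u$ be a point over $x$ on the elliptic curve $y^2=x(x-1)(x-\lambda)$. By the computation above, the equation says that the elliptic integral up to $u$ solves the Picard--Fuchs equation. So $u$ is a combination of two periods with constant complex coefficients. Since $x$ is algebraic, these coefficients are fixed modulo $\bZ^2$ by a subgroup of finite index in $\operatorname{SL}_2(\bZ)$, and so they are rational. Thus $w=2u$ is a torsion point. It is non-zero because $p$ is not a vertex point.

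Let $\lambda$ tend to $0$ along some path, with vanishing cycle $\beta$. Write the elliptic curve as $\bC/(\bZ+\tau\bZ)$ with $\beta=1$, so that $\lambda\sim16e^{\pi i\tau}$ and
\[
x=\frac{\wp(u)-\wp(\tau/2)}{\wp(1/2)-\wp(\tau/2)} .
\]
Suppose that the intersection number $\langle w,\beta\rangle\in\bQ/\bZ$ is non-zero. After a change of sign and a translation we have $u=\nu_1+\nu_2\tau$ with $0<\nu_2<\frac12$. The Fourier expansion of $\wp$ shows that $x\sim C\lambda^s$ with $C\ne0$ and $s=2\nu_2\in(0,1)$. The leading terms of \eqref{eq:first} then have order $\lambda^{s-2}$, and their sum has coefficient $C(\ep_0+\ep_\lambda)s(s-1)$. We conclude that $\theta_0+\theta_\lambda=1$.

As the path varies, $\beta$ runs through all primitive classes in one residue class modulo two. These generate a sublattice of index two. The only non-zero torsion point that pairs trivially with this sublattice is $\beta/2$. Translation by $\beta/2$ exchanges $0$ with $\lambda$ and $1$ with $\infty$.

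The labelling of the vertices was arbitrary. So for each of the three partitions $\{i,j\}\cup\{i',j'\}$ of the vertices, either $\theta_i+\theta_j=1$ or translation by $w$ induces the permutation $(i\,j)(i'\,j')$. The second alternative occurs for at most one partition. It does occur, since otherwise all $\theta_i=\frac12$. The other two partitions then give $\theta_i=\theta_j$ and $\theta_{i'}=\theta_{j'}=1-\theta_i$. Translation by $w$ thus induces $\sigma$, and $u+w=-u$ says that $x$ is a fixed point of $\sigma$.
\end{proof}

\subsection{Vertices of angle $\pi/N$ with $N$ odd}

A vertex point stays at rest throughout $Z_\theta$, so the cyclic forms alone cannot tell whether it is periodic. We will move it along a loop in the orbit closure that brings it to a place forbidden by Proposition~\ref{prop:pencil}.

\begin{prop}\label{prop:vertex}
Suppose that $\theta_1=1/N$ with $N$ odd, that $1<\theta_2<5/3$ and that $4\nmid m$. Then the points over $a_1$ on a generic cyclic form are not periodic.
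\end{prop}

We first construct cyclic forms on which $a_1$ and $a_2$ are very close, by a surgery in the spirit of Thurston \cite{Th}. Put $\theta_0=\theta_1+\theta_2-1$, so that $0<\theta_0<1$.

Let $\Delta$ be an isosceles triangle with apex angle $2\pi/N$ and legs of length $r$, with the two legs glued together. Let $E$ be a half-strip erected perpendicularly on the base of the triangle, with a sector of angle $2\pi\theta_0$ glued in between its two infinite sides. Then $\Delta\cup E$ has two cone points, of angles $2\pi\theta_1$ and $2\pi\theta_2$.

The holonomy of $E$ is a non-trivial rotation. Outside a compact set, $\Delta\cup E$ is therefore isometric to the part of the cone of angle $2\pi\theta_0$ at distance at least $Kr$ from the apex, with $K$ independent of $r$. The boundary of $E$ is geodesic except for one corner of angle greater than $\pi$. Geodesics in the universal cover of $E$ are determined by their endpoints, so a geodesic that leaves $\Delta$ never returns to it.

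Fix a flat sphere with cone angles $2\pi\theta_0,2\pi\theta_3,\dots,2\pi\theta_k$. Choose $\epsilon>0$ such that the balls of radius $2\epsilon$ around its cone points are disjoint and embedded. For small $r$, replace the ball of radius $Kr$ around the first cone point by the corresponding part of $\Delta\cup E$. The holonomy cover of the result is a cyclic form $(X,\omega)\in Z_\theta$.

The preimage $\Pi$ of $\Delta$ consists of regular $N$-gons of circumradius $r$. Their centers lie over $a_1$ and their corners are the zeros over $a_2$. Choose a radius $\delta$ from a corner $z$ to a center $p$, and rotate $\omega$ so that $\int_\delta\omega=r$. Saddle connections always join zeros of $\omega$, and we write $|s|$ for the length.

\begin{lemma}\label{le:small}
There are constants $c,C>0$ independent of $r$ and a class $\xi\in H_+$ with $\xi(\delta)=r$ such that each saddle connection $s$ satisfies one of the following:
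\begin{itemize}
\item[i)] $\xi(s)=\int_s\omega$, \ $|s|\ge cr$ \ and \ $|\operatorname{Im}\int_s\omega|\ge c|s|$,
\item[ii)] $|\xi(s)|\le Cr|s|$ \ and \ $|s|\ge\epsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
On the preimage of the part of $E$ that lies in the sphere, the developing map centered at the fixed point of the holonomy is a primitive $f$ of $\omega$ with $R^*f=\zeta f$. Multiply $f$ by a radial cut-off function that drops from $1$ to $0$ between the radii $Kr$ and $2Kr$. Extending by zero gives a function $h$ on $X\setminus\Pi$ with $|h|=O(r)$. The closed form equal to $\omega$ on $\Pi$ and to $dh$ elsewhere has eigenvalue $\zeta$. Let $\xi$ be its class relative to the vertex points.

Suppose that $s$ is a side or a diagonal of one of the $N$-gons. Up to sign, the directions of the radii are $m$-th roots of unity. Since $N$ is odd and divides $m$, the direction of $s$ is $\pm\sqrt{-1}$ times an $m$-th root of unity. It is not horizontal because $4\nmid m$. This gives (i).

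A geodesic that leaves $\Pi$ travels at least $\epsilon$ before it meets $\Pi$ or a vertex point. So any other saddle connection has length at least $\epsilon$ and visits $\Pi$ at most $1+|s|/\epsilon$ times. Each visit contributes $O(r)$ to $\xi(s)$, counting the values of $h$ at its two ends. This gives (ii).
\end{proof}

To deform flat surfaces we use the norm $\|v\|=\sup_s|v(s)|/|s|$ on $H^1(X,\Sigma;\bC)$. By \cite[Section~2.2.2]{AGY} it defines a complete metric on the stratum. Moreover, the norm of a fixed class and the length of the shortest saddle connection change at most exponentially with the length of a path. Consequently there is an $\eta>0$ with the following property:

\begin{itemize}
\item[($*$)] If $\|v\|\le\eta$, the classes $[\omega]+tv$ for $t\in\bC$ with $|t|\le2$ are the periods of a disc of surfaces in the stratum. The shortest saddle connection on each of them is at least half as long as on $(X,\omega)$.
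\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:vertex}]
Suppose that a point over $a_1$ on some generic cyclic form is periodic, and let $M'$ be the orbit closure with this point marked. By Lemma~\ref{le:basic} the marked point extends continuously to nearby cyclic forms. On the generic ones it is periodic, so it remains over $a_1$ by Proposition~\ref{prop:pencil}.

The cyclic forms with a marked point over $a_1$ form an irreducible variety, since applying $R$ to the point amounts to rescaling $\omega$. Hence $M'$ contains all of them, including the triple $(X,\omega,p)$ constructed above. Let $T'$ be the tangent space to a branch of $M'$ at this triple that contains the nearby marked cyclic forms. It contains $\xi$ and hence $\operatorname{Re}\xi$. It projects isomorphically onto the tangent space $T$ of a branch of $M$ that contains the nearby cyclic forms.

We now stretch, so that $\delta$ becomes much shorter than all saddle connections. Apply $g=\operatorname{diag}(1/D,D)$ and put $v=\operatorname{Re}\xi/D$. By Lemma~\ref{le:small}, on $g\cdot(X,\omega)$ we have
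\[
\|v\|\le\max\bigl(1/(cD^2),\,Cr\bigr),
\]
and all saddle connections have length at least $\min(c^2Dr,\epsilon/D)$. The segment $\delta$ has period $v(\delta)=r/D$. Choosing first $D$ large and then $r$ small, we arrange that $\|v\|\le\eta$ and that all saddle connections are longer than $10r/D$.

Next we let $\delta$ dance. By ($*$) the classes $g[\omega]+(t-1)v$ with $|t|\le1$ define a disc of unmarked surfaces. For $t=e^{i\phi}$ we mark the endpoint of a segment from $z$ with period $e^{i\phi}r/D$, chosen continuously in $\phi$ and equal to $\delta$ for $\phi=0$. This segment is too short to reach a zero. The marked surfaces have periods $g[\omega]+(e^{i\phi}-1)v$ in $T'$, so the path stays in $M'$.

At $\phi=2\pi$ the unmarked surface has gone around the boundary of a disc and is back where it started, with the same subspace $T$. The segment, however, has turned by $2\pi$ around $z$. Undoing $g$, we find a point $(X,\omega,p')\in M'$, where $p'$ is the endpoint of the horizontal segment of length $r$ that leaves $z$ at angle $2\pi$ from $\delta$. It lies on a branch of $M'$ that projects isomorphically onto $T$.

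The only segments of length $r$ from $z$ to a regular vertex point are the radii of the $N$-gons. They leave $z$ at multiples of the angle $2\pi\theta_2>2\pi$ from $\delta$. So $p'$ is not a vertex point. A generic cyclic form close to $(X,\omega)$ therefore has a point that is not a vertex point and that defines an element of $M'$. This point is periodic, contrary to Proposition~\ref{prop:pencil}.
\end{proof}

\subsection{The corona locus}

We use the following facts from \cite[Theorem~1.2.1 and Sections~1.4, 1.9]{Lam}. The corona locus $M\subset\om_{13}(2^{12})$ has dimension four and rank two. Its general member is the double cover $(X_t,\omega_t)$ defined by a quadratic differential
\[
q_t=(f-t)\,q_0,\qquad \operatorname{div}q_t=f^{-1}(t)-P,
\]
on a curve $Y$ of genus three. Here $f\colon Y\to\bP^1$ has degree twelve, $P$ consists of four points, and $(X_t,\omega_t)\in M$ for all but finitely many $t$. The cover $X_t\to\bP^1$ has monodromy group $W(F_4)$, and its local monodromies away from $t$ are reflections. The branches of $\omega_t$ over $\bP^1$ are the short roots in a copy of the reflection representation.

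It follows that $f$ has ramification index at most two and is unramified at $P$. It also follows that the twelve branches of $q_t$ over $\bP^1$ are distinct, because they correspond to distinct root lines.

\begin{prop}\label{prop:corona}
If $(X_t,\omega_t)$ has dense orbit in the corona locus, its periodic points are the four points over $P$. They are obvious.
\end{prop}

\begin{proof}
These four points are fixed by the deck involution. Let $p$ be any periodic point. As before it extends algebraically in $t$, with $Y$ and $f$ fixed.

The tangent space $TM$ injects into absolute cohomology. Its image is a direct summand as a variation of Hodge structure \cite{Fi}, so Proposition~\ref{prop:crit} applies to it. Both $\omega_t$ and $\partial_t\omega_t=-q_0/(2\omega_t)$ are holomorphic with class in $TM$. Differentiate $\int_c\omega_t=\ell([\omega_t])$ and subtract the same identity for $\partial_t\omega_t$. Since $\omega_t(p)\ne0$, the image $\bar p$ of $p$ in $Y$ is independent of $t$.

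Suppose that $\bar p\notin P$. Put $t_0=f(\bar p)$, which we may assume to be finite, and $s=t-t_0$. In a local coordinate $y$ at $\bar p$ we have
\[
\omega_t=\sqrt{y^e-s}\;G(y)\,dy,\qquad e\in\{1,2\},\quad G(0)\neq0 .
\]
Let $J(s)$ be the integral of $\omega_t$ along the short segment from $p$ to a nearby zero. As $TM_p\cong TM$, the function $J$ is a linear combination of absolute periods.

When $s$ goes around $0$, the branch points of $X_t\to Y$ are braided in disjoint pairs, each consisting of two zeros or of a zero and a pole. The monodromy is thus a product of powers of Dehn twists along disjoint curves, and it is unipotent on homology. So the Puiseux series of $J$ contains no half-integral powers of $s$.

For $e=1$ the series begins with $s^{3/2}$, which is impossible. For $e=2$ and $G=\sum G_jy^j$ we find
\[
J(s)=\sum_j G_j\,s^{1+j/2}\int_0^1u^j\sqrt{u^2-1}\,du .
\]
None of these integrals vanishes, so $G$ is even. Then $q_t$ is invariant under $y\mapsto-y$ and two of its branches coincide, which is again a contradiction.
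\end{proof}

The \emph{proof of Theorem~\ref{thm:main}} is now immediate. By Propositions~\ref{prop:pencil} and~\ref{prop:convex}, a periodic point on a generic unfolding is obvious or a vertex point. A regular vertex point lies over a vertex of angle $\pi/N$, and it is obvious for $N$ even. The second statement is Proposition~\ref{prop:vertex}.

For the \emph{proof of Theorem~\ref{thm:loci}} it suffices by Lemma~\ref{le:basic} to examine one surface with dense orbit in each locus. All six quadrilaterals have a reflex angle, so Proposition~\ref{prop:pencil} applies. Those of type $(1,1,1,9)$, $(1,1,2,12)$ and $(1,2,2,11)$ have no angle $\pi/N$ with $N$ odd. The other three have $m=5,6,10$ and reflex angles $7\pi/5$, $4\pi/3$, $3\pi/2$, so they are covered by Proposition~\ref{prop:vertex}. The corona locus is Proposition~\ref{prop:corona}.

\section{Billiards and Teichm\"uller curves}\label{sec:appl}

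\subsection{Finite blocking}

We quote the following from \cite[Section~3]{AW}. Suppose that $(X,\omega)$ does not cover a torus. Among the branched covers from $(X,\omega^2)$ to half-translation surfaces there is a unique one, $\rho\colon X\to Q$, that factors through all the others. If two points of $X$ are finitely blocked, then they lie in the same fiber of $\rho$, or each of them is periodic or a zero.

Under the hypotheses of Corollary~\ref{cor:block} we have $m\ge3$. By \eqref{eq:tangent} a generic cyclic form then has an orbit closure of rank at least two, so it does not cover a torus.

\begin{lemma}\label{le:quot}
If $m\ge3$ and $\theta$ is not symmetric, then outside countably many proper subvarieties of $Z_\theta$ the map $\rho$ is the quotient by a subgroup of $\langle R\rangle$ of order at most two.
\end{lemma}

\begin{proof}
By uniqueness $R$ descends to $Q$. We obtain a branched cover $S=X/R\to S'=Q/R$ of flat spheres, of some degree $d$, which is a local isometry away from the ramification points. No cone angle of $S$ is a multiple of $2\pi$. Hence the vertices lie over cone points of $S'$, and the cover is branched over cone points only. Let $k'$ be the number of cone points of $S'$. If $k'<k$, then $S$ lies in one of countably many subvarieties of $\mathcal M_{0,k}$ of dimension at most $k-4$. We discard these and assume $k'\geq k$.

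By Riemann--Hurwitz the cone points have $(k'-2)d+2$ preimages. All of them except possibly the $k$ vertices are ramified, so there are at most $k+(k'd-k)/2$ of them. This gives $(k'-4)d\le k-4$, and $d=1$ follows if $k\ge5$.

If $k=4$, then $k'=4$ and equality holds. So the vertices are unramified and all other preimages have ramification index two. The fiber over a cone point of angle different from $\pi$ thus consists of $d$ vertices. There are at least two such cone points, as $m\geq 3$. Hence $d\le2$, and $d=2$ would make $\theta$ symmetric.

Thus $d=1$, and $Q$ is the quotient of $X$ by a subgroup of $\langle R\rangle$ that preserves $\omega^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:block}]
We may assume that the unfolding $X$ is generic and satisfies Lemma~\ref{le:quot}. Let $x$ and $y$ be finitely blocked and suppose that $x$ is not a vertex. A lift $\tilde x$ to $X$ is finitely blocked from every lift of $y$. It is not periodic, by Propositions~\ref{prop:pencil} and~\ref{prop:convex}. So all lifts of $y$ lie in the fiber of $\rho$ through $\tilde x$, which consists of at most two points of the $R$-orbit of $\tilde x$. But the set of lifts of $y$ is $R$-invariant, and this orbit has $m\ge3$ elements.
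\end{proof}

\subsection{Teichm\"uller curves}

We use the finiteness theorem of \cite[Theorem~1.5]{EFW}, applied to strata with marked points. It states that all but finitely many orbit closures in a stratum have rank one and a field of definition of degree at most two. Moreover, all but finitely many of those of rank one and degree two have codimension two in one of finitely many orbit closures of rank two.

\begin{proof}[Proof of Corollary~\ref{cor:teich}]
Let $M$ be one of the three loci. Suppose that infinitely many non-arithmetic Teichm\"uller curves in $M$ carry a periodic point that is not obvious. Marking these points gives infinitely many non-arithmetic orbit closures of dimension two. Infinitely many of them lie in a single orbit closure $M'$ of rank two and dimension four. The closure $M''$ of its image in the unmarked stratum has rank two and hence also dimension four.

A proper orbit closure in $M$ has dimension two, since its tangent space is a proper symplectic subspace of $TM$. The set $M\cap M''$ is a finite union of orbit closures and contains infinitely many Teichm\"uller curves. Therefore $M''=M$, and $M'$ is the orbit closure of a periodic point on a surface with dense orbit in $M$. By Theorem~\ref{thm:loci} and Lemma~\ref{le:basic} all points of $M'$ are obvious, contrary to our choice.
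\end{proof}

\end{document}
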